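\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\QZ}{\Q_\ell/\Z_\ell}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Duality and the Brauer group at a place of bad reduction}
\author{Claude}
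\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bright described the Brauer group of a del Pezzo surface over the maximal unramified extension of a $p$-adic field, when a regular model has a singular del Pezzo surface as its special fibre. We give a short proof of his theorem, using divisible coefficients and Poincar\'e duality on the smooth locus of that fibre. No resolution of singularities or deformation theory is needed. The same method shortens the proof of his criterion for the vanishing of the Brauer--Manin obstruction on a surface reducing to a cone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

To compute the Brauer--Manin obstruction on a variety over a number field, one must understand its Brauer classes at the places of bad reduction. Let $X$ be a smooth surface over a $p$-adic field, with a regular proper model $\X$. Write $Y$ for the geometric special fibre, $U$ for the smooth locus of $Y$, and $X_\nr$ for the base change of $X$ to the maximal unramified extension. A Brauer class on $X_\nr$ of order prime to $p$ has a \emph{residue} in $\H^1(U,\Q/\Z)$.

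Colliot-Th\'el\`ene and Skorobogatov~\cite{CTS} used residues to study places of good reduction, and Bright~\cite{Bright} developed the method for bad reduction. The result which he calls his main theorem~\cite[Theorem~4.1]{Bright} concerns the case where $X$ is a del Pezzo surface and $Y$ is a singular del Pezzo surface. It gives an exact sequence of prime-to-$p$ torsion groups
\[
0 \to \Br Y(p') \to \Br X_\nr(p') \to \H^1(U,\Q/\Z)(p') \to 0 .
\]
The outer groups are tabulated in~\cite{BrightSing}. Later work, such as that of Ieronymou~\cite[Section~5]{Ieronymou}, refers to~\cite{Bright} for this calculation, and we know of no other proof.

Bright starts from the Gysin sequence of the model, as we shall. He then needs three facts about the singular surface $Y$. The first is that its line bundles lift to the model, which comes from deformation theory and Grothendieck's existence theorem. The second is that $\Br Y$ is torsion, which is proved in~\cite{BrightSing}. The third is that $\H^3(Y,\Gm)$ has no torsion prime to $p$. For this he uses the Leray spectral sequence of a resolution, Poincar\'e duality on the resolution, a result of Lipman on local Picard groups, and the vanishing of the Brauer group of a reducible curve~\cite[Lemma~4.6]{Bright}.

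Our proof uses none of these three facts. With divisible coefficients, two observations take their place.
\begin{itemize}
\item The obstruction to surjectivity of the residue lies in the dual of the Tate module of $\Pic U$. This is zero because $\Pic U$ is finitely generated.
\item The classes on the model which vanish on $Y$ form a divisible group. This is zero because $\Br X_\nr$ is finite.
\end{itemize}
Both have precedents. A duality between the Brauer group of $Y$ and the torsion in $\Pic U$ appears in~\cite{BrightSing} and in the work of Karmazyn, Kuznetsov and Shinder~\cite[Section~4]{KKS}, where it is obtained from a resolution. The divisibility is a known consequence of proper base change; see Geisser and Morin~\cite[Theorem~1.1]{GM} for a finer statement when the residue field is finite.

\subsection{Overview}

In Section~\ref{sec:dual} we derive the Gysin sequence and express the cohomology of the model in terms of $U$. Section~\ref{sec:dp} contains the proof of the main theorem, for every degree and every $p$. Section~\ref{sec:cone} is not needed for that proof. There we apply the same duality to Bright's global result on reduction to a cone~\cite[Theorem~7.4]{Bright}.

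\subsection{Notation}

Cohomology is \'etale, and $\Br T=\H^2(T,\Gm)$. A bar denotes base change to an algebraic closure. For an Abelian group $M$, we write $M[n]$, $M(\ell)$ and $M(p')$ for the subgroups of elements of order dividing $n$, of order a power of $\ell$, and of finite order prime to $p$.

The letter $\ell$ always denotes a prime different from $p$. We put $\mmu=\varinjlim_m\mmu_{\ell^m}$ and $\H^i(T,\Z_\ell(1))=\varprojlim_m\H^i(T,\mmu_{\ell^m})$. On a Noetherian scheme $T$ with $\ell$ invertible, the Kummer sequences give in the limit an exact sequence
\begin{equation}\label{eq:kummer}
0\to \Pic T\otimes\QZ \to \H^2(T,\mmu)\to \Br T(\ell)\to 0 .
\end{equation}

\section{Purity and duality}\label{sec:dual}

We use three general theorems, all of which also enter Bright's proof. In each, $n$ is invertible on the schemes concerned.
\begin{itemize}
\item \emph{Purity} (Gabber; see \cite{Fujiwara,Riou}). If $Z$ is a regular closed subscheme of pure codimension $c$ in a regular Noetherian scheme $T$, then the cycle class of $Z$ induces isomorphisms $\H^{i-2c}(Z,\mmu_n^{\otimes(1-c)})\cong\H^i_Z(T,\mmu_n)$.
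\item \emph{Proper base change} \cite[VI.2.7]{Milne}. If $T$ is proper over a strictly Henselian local ring, with closed fibre $T_0$, then $\H^i(T,\mmu_n)\cong\H^i(T_0,\mmu_n)$.
\item \emph{Poincar\'e duality} \cite[VI.11.2]{Milne}. If $V$ is a smooth surface over an algebraically closed field, then cup product and the trace give a perfect pairing of finite groups $\H^i_c(V,\mmu_n)\times\H^{4-i}(V,\mmu_n)\to\Z/n$.
\end{itemize}

Let $k$ be a finite extension of $\Q_p$, let $\O$ be its valuation ring and let $\F$ be the residue field. The subscript $\nr$ indicates base change to the maximal unramified extension of $k$ or of $\O$. Let $\X$ be a regular, proper, flat $\O$-scheme whose generic fibre $X$ is a smooth, geometrically integral surface. Assume that $Y=\X\times_\O\bar\F$ is integral with finite singular locus $S$, and put $U=Y\setminus S$. The scheme $\X_\nr$ is again regular and integral.

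The first proposition is the Gysin sequence of \cite[Sections~2 and~3]{Bright}, which is quick to derive in our situation.

\begin{proposition}\label{prop:gysin}
There are exact sequences
\begin{gather}
\H^2(\X_\nr,\mmu)\to \H^2(X_\nr,\mmu)\xrightarrow{\partial}\H^1(U,\QZ)\to\H^3(\X_\nr,\mmu),\label{eq:gysin}\\
0\to\Br\X_\nr(\ell)\to \Br X_\nr(\ell)\xrightarrow{\partial}\H^1(U,\QZ)\to\H^3(\X_\nr,\mmu).\label{eq:brauer}
\end{gather}
\end{proposition}

\begin{proof}
The points of $S$ have codimension $3$ in $\X_\nr$. By purity, removing them does not change $\H^i(\X_\nr,\mmu)$ for $i\le 4$. In $\X_\nr\setminus S$, the divisor $U$ is regular and has complement $X_\nr$. Purity identifies $\H^3_U(\X_\nr\setminus S,\mmu)$ with $\H^1(U,\QZ)$, so~\eqref{eq:gysin} is part of the long exact sequence of cohomology with supports in $U$.

As $\X_\nr$ is regular, $\Pic\X_\nr\to\Pic X_\nr$ is surjective. By~\eqref{eq:kummer}, the sequence therefore stays exact when its first two terms are replaced by their quotients $\Br\X_\nr(\ell)$ and $\Br X_\nr(\ell)$. Finally, the Brauer group of a regular integral Noetherian scheme embeds in that of its function field \cite[Corollaire~1.8]{GB2}, which gives exactness on the left of~\eqref{eq:brauer}.
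\end{proof}

\begin{proposition}\label{prop:dual}
For $i\ge2$, the group $\H^i(\X_\nr,\mmu)$ is the Pontryagin dual of the profinite group $\H^{4-i}(U,\Z_\ell(1))$.
\end{proposition}

\begin{proof}
The finite $\bar\F$-scheme $S$ has no cohomology in positive degrees. For $n=\ell^m$ and $i\ge 2$, proper base change and Poincar\'e duality thus give
\[
\H^i(\X_\nr,\mmu_n)\cong\H^i(Y,\mmu_n)\cong\H^i_c(U,\mmu_n)\cong\Hom\big(\H^{4-i}(U,\mmu_n),\QZ\big).
\]
The inclusion $\mmu_n\to\mmu_{\ell n}$ is dual to the $\ell$th power map $\mmu_{\ell n}\to\mmu_n$, so the result follows on passing to the limit.
\end{proof}

\section{Application: singular del Pezzo reduction}\label{sec:dp}

Singular del Pezzo surfaces are understood as in~\cite{CT}. All that we need from the definition is that, over an algebraic closure, they are normal, projective and rational. In particular, Section~\ref{sec:dual} applies.

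\begin{theorem}[{Bright \cite[Theorem~4.1]{Bright}}]\label{thm:main}
Suppose that a smooth del Pezzo surface $X$ over $k$ has a regular, proper, flat model $\X$ over $\O$ whose special fibre is a singular del Pezzo surface. Then restriction is an isomorphism $\Br\X_\nr(p')\to\Br Y(p')$, and with this identification there is an exact sequence
\[
0 \to \Br Y(p') \to \Br X_\nr(p') \xrightarrow{\partial} \H^1(U,\Q/\Z)(p') \to 0 .
\]
\end{theorem}

\begin{proof}
We work with one prime $\ell\ne p$ at a time. By~\eqref{eq:brauer}, we must show that $\H^3(\X_\nr,\mmu)=0$ and that $r\colon\Br\X_\nr(\ell)\to\Br Y(\ell)$ is bijective.

Since $Y$ is a normal projective surface and $S$ is finite, every unit on $U$ is constant. Kummer theory gives $\H^1(U,\mmu_{\ell^m})=(\Pic U)[\ell^m]$, so $\H^1(U,\Z_\ell(1))$ is the Tate module of $\Pic U$. The smooth rational surface $U$ contains a copy of a dense open subset of the affine plane, and the finitely many curves outside that subset generate $\Pic U$. A finitely generated Abelian group has trivial Tate module. Hence $\H^3(\X_\nr,\mmu)=0$ by Proposition~\ref{prop:dual}.

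By~\eqref{eq:kummer} and proper base change, the source and target of $r$ are quotients of the same group $\H^2(\X_\nr,\mmu)=\H^2(Y,\mmu)$. So $r$ is surjective, and its kernel is a quotient of $\Pic Y\otimes\QZ$, hence divisible. By~\eqref{eq:brauer}, this kernel is a subgroup of $\Br X_\nr$. Now $\Br\bar X=0$ because $\bar X$ is rational, and $\Br k_\nr=0$ by \cite[X, \S7]{Serre}. The Hochschild--Serre spectral sequence therefore embeds $\Br X_\nr$ in $\H^1(k_\nr,\Pic\bar X)$, which is finite because $\Pic\bar X$ is free of finite rank. A finite divisible group is trivial, so $r$ is injective.
\end{proof}

\begin{remark}
The choice of coefficients matters. For $n$ prime to $p$, the group $\H^3(\X_\nr,\mmu_n)$ is dual to $(\Pic U)[n]$, so it is non-zero whenever there is a non-zero residue killed by $n$. It vanishes only in the limit.
\end{remark}

\section{Application: cones and the Brauer--Manin obstruction}\label{sec:cone}

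We have used Proposition~\ref{prop:dual} in degree $3$. In degree $2$ it leads to the following theorem, special cases of which go back to~\cite{CTKS} and~\cite{BrightCubic}. Bright's statement includes the hypothesis $\H^1(X,\O_X)=0$, which follows from the others.

\begin{theorem}[{Bright \cite[Theorem~7.4]{Bright}}]\label{thm:cone}
Let $K$ be a number field and $X$ an everywhere locally soluble, smooth, projective, geometrically integral surface over $K$. Assume that $\Pic\bar X$ has no torsion and that $B=\Br X/\Br K$ has finite order $N$. Let $\p$ be a prime of $K$, with residue field $\F$ of characteristic $p$, such that
\begin{enumerate}[(i)]
\item $p$ is prime to $N$;
\item over $k=K_\p$, the surface $X_k$ has a regular, projective, flat model $\X$ whose special fibre is the projective cone over a smooth, projective, geometrically integral curve $C$ of genus $g$;
\item $|\F|>\big(g'+\sqrt{(g')^2-1}\,\big)^2$, where $g'=N(g-1)+1$.
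\end{enumerate}
Then $B$ is \emph{prolific} at $\p$: for every $P\in X(k)$ and every $\phi\in\Hom(B,\Q/\Z)$, there is a point $Q\in X(k)$ with
\[
\inv_\p\A(Q)-\inv_\p\A(P)=\phi(\A)\quad\text{for all }\A\in \Br X .
\]
In particular, the Brauer--Manin set of $X$ is non-empty.
\end{theorem}

We apply Section~\ref{sec:dual} to $\X$, so that $X_\nr$ now means $X\times_K k_\nr$. Let $U_0$ be the special fibre with its vertex removed, and take $U=\bar U_0$. (Should the vertex be a smooth point, we put it in $S$ regardless; the proofs in Section~\ref{sec:dual} are unaffected.) Projection makes $U_0$ a line bundle over $C$. By homotopy invariance \cite[VI.4.20]{Milne}, $U_0$ and $C$ have the same cohomology with coefficients in $\Z/n$ or $\mmu_n$ for $n$ prime to $p$, both over $\F$ and over $\bar\F$.

The main step is the next lemma. It replaces the calculation of the Picard and Brauer groups of a cone, and the comparison of local and global Galois cohomology, in \cite[Sections~6 and~7]{Bright}.

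\begin{lemma}\label{lem:inj}
Under the hypotheses of Theorem~\ref{thm:cone}, any $\A\in\Br X(\ell)$ with zero residue in $\H^1(U,\QZ)$ comes from $\Br K$.
\end{lemma}

\begin{proof}
We have $\H^2(U,\Z_\ell(1))=\H^2(\bar C,\Z_\ell(1))=\Z_\ell$, so $\H^2(\X_\nr,\mmu)\cong\QZ$ by Proposition~\ref{prop:dual}. Let $h\in\Pic X$ be ample, and extend its pull-back to $X_\nr$ to a class $\tilde h\in\Pic\X_\nr$. Consider the map
\[
\QZ\to\H^2(\X_\nr,\mmu),\qquad t\mapsto\tilde h\otimes t .
\]
After pull-back to a smooth connected projective curve $\Gamma\subset X_{\bar k}$, it becomes multiplication by $h\cdot\Gamma>0$ on $\H^2(\Gamma,\mmu)=\QZ$. So it is non-zero, and therefore surjective, as is every non-zero endomorphism of $\QZ$.

Lift $\A$ to $a\in\H^2(X,\mmu)$. By~\eqref{eq:gysin}, the image of $a$ on $X_\nr$ equals that of $h\otimes t$ for some $t$. Then $a-h\otimes t$ is another lift of $\A$, and it vanishes in $\H^2(X_{\bar k},\mmu)$, which equals $\H^2(\bar X,\mmu)$ by \cite[VI.2.6]{Milne}. Since $\H^1(\bar X,\mmu)=(\Pic\bar X)(\ell)=0$, the Hochschild--Serre spectral sequence shows that this lift comes from $\H^2(K,\mmu)=\Br K(\ell)$.
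\end{proof}

The rest is Bright's twisting argument, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
The construction of Proposition~\ref{prop:gysin}, carried out over $\O$, gives a residue map $\partial\colon\Br X_k(p')\to\H^1(U_0,\Q/\Z)(p')$ compatible with the one over $\O_\nr$. A point $Q\in X(k)$ extends to a section of $\X$, and by regularity it reduces to a point $Q_0$ at which the special fibre is smooth. Suppose that $Q_0\in U_0(\F)$. The section pulls back the divisor $U_0$, with its cycle class, to the closed point of $\Spec\O$, so it commutes with residues. Identify $\H^1(\F,\Q/\Z)$ with $\Q/\Z$, choosing the sign so that the residue map of $\O$ is $\inv_\p$. Then
\begin{equation}\label{eq:eval}
\inv_\p\A(Q)=(\partial\A)(Q_0)\qquad\text{for all }\A\in\Br X_k(p').
\end{equation}

As $\Br X$ is torsion, (i) gives $B=\Br X(p')/\Br K(p')$. For $\A\in\Br X(p')$, put
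\[
\chi_\A=\partial\big(\A-\A(P)\big)-\phi(\A)\ \in\ \H^1(U_0,\Q/\Z)(p')=\H^1(C,\Q/\Z)(p'),
\]
where $\phi(\A)$ is viewed as a class pulled back from $\F$. The homomorphism $\A\mapsto\chi_\A$ factors through $B$. The constant terms vanish over $\bar\F$, so the induced map $B\to\H^1(\bar C,\Q/\Z)$ is injective by Lemma~\ref{lem:inj}. Dually, we obtain a homomorphism $\pi_1(C)\to\Hom(B,\Q/\Z)$ whose restriction to $\pi_1(\bar C)$ is surjective. It defines a geometrically connected \'etale cover $D\to C$ of degree $N$ on which every $\chi_\A$ vanishes.

By the Riemann--Hurwitz formula $D$ has genus $g'$, and the Hasse--Weil bound and (iii) give
\[
|D(\F)|\ge|\F|+1-2g'\sqrt{|\F|}>0 .
\]
So there is a point of $C(\F)$ at which every $\chi_\A$ is zero. Lift it to $Q_0\in U_0(\F)$, and then by Hensel's lemma to $Q\in X(k)$. Formula~\eqref{eq:eval}, applied to $\A-\A(P)$, shows that $Q$ has the required property.

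For the last assertion, choose any adelic point $(P_v)$. By global reciprocity, $\phi(\A)=-\sum_v\inv_v\A(P_v)$ defines a character of $B$. Take $P=P_\p$, and replace $P_\p$ by the resulting point $Q$. The new adelic point is orthogonal to $\Br X$.
\end{proof}

\end{document}
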